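# The asymptotic value of the Frankl-completeness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $FC(k,n)$ be the least $m$ such that every union-closed family containing $m$ of the $k$-subsets of an $n$-set has an element of one of those subsets in at least half of its members. Morris conjectured that $FC(k,n)=\Theta(n^{k-2})$. We prove the sharp form
$$FC(k,n)=\frac12\binom{n}{k-2}+O_k(n^{k-3})$$
for every fixed $k\ge4$. In particular, $FC(4,n)=n^2/4+O(n)$. The upper bound follows from a structure theorem for the $k$-sets formed by rare elements of a union-closed family. No computer calculation is used.

## 1. Introduction

All sets and families are finite. An element is *rare* in a family $\mathcal F$ if it lies in fewer than half of the members. Frankl's conjecture says that a union-closed family with a nonempty member has an element that is not rare.

A family $\mathcal H$ is *Frankl-complete* (FC) if, in every union-closed $\mathcal F\supseteq\mathcal H$, some element of $\bigcup\mathcal H$ is not rare. Adding $\emptyset$ to $\mathcal F$ keeps rare elements rare. So $\mathcal H$ is FC exactly when the union-closed family $\langle\mathcal H\rangle\ni\emptyset$ that it generates is FC. Morris [3] defined $FC(k,n)$ as the least $m$ such that any $m$ of the $k$-subsets of $[n]$ form an FC family.

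### Previous results

Poonen [4] characterised FC families by linear inequalities and showed that $FC(3,4)=3$. Vaughan [8] showed that three triples with a common element are FC. Morris [3] proved
$$FC(3,5)=3,\quad FC(3,6)=4,\quad FC(4,5)=5,\quad 7\le FC(4,6)\le8.$$
He also gave the general bounds
$$FC(3,n)\ge\lfloor n/2\rfloor+1,\qquad \left(\tfrac6{25}+o(1)\right)n^2\le FC(4,n)\le\tfrac7{360}n^4,\qquad FC(k,n)=\Omega_k(n^{k-2}).$$
He conjectured that the first is exact and that $FC(k,n)=\Theta(n^{k-2})$.

Pulaj [5] proved $FC(3,n)=\lfloor n/2\rfloor+1$ for $n\ge4$, using exact integer programming. Marić, Vučković and Živković [2] classified the FC families on six points, which gives $FC(4,6)=7$. Pulaj and Wood [6] computed $FC(4,7)=10$, $FC(4,8)=12$, $FC(5,7)=14$ and $FC(6,8)=26$. They deduced
$$FC(4,n)\le1+\left\lceil\tfrac{11}{1680}\,n(n-1)(n-2)(n-3)\right\rceil\qquad(n>8),$$
and bounds of order $n^k$ for $k=5,6$. These are the best general upper bounds for which I have a reference.

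### New results

**Theorem 1.** For every fixed $k\ge4$,
$$FC(k,n)=\frac12\binom n{k-2}+O_k(n^{k-3}).$$

This proves Morris's conjecture and determines the leading constant for every $k\ge4$. The upper bound is a consequence of the following structure theorem.

**Theorem 2.** Let $k\ge4$, let $\mathcal F$ be union-closed, and let $V$ be a set of $n$ rare elements. There are a linear order on $V$ and a family $\mathcal T$ of triples in $V$ with these properties.

1. Every point lies in at most two members of $\mathcal T$, and every $m$-subset of $V$ contains at most $m/2$ members of $\mathcal T$.
2. For all but $O_k(n^{k-3})$ of the $k$-subsets of $V$ that belong to $\mathcal F$, the first three elements form a member of $\mathcal T$.

The implied constant depends only on $k$.

The method has two by-products. It gives a proof by hand of Pulaj's upper bound for triples (Section 3). It also shows that the lexicographic conjecture of Pulaj and Wood fails for every $k\ge4$ and all large $n$ (Section 6).

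I have an unconfirmed recollection of a recent announcement giving the order $\Theta(n^{k-2})$ by a sunflower argument, with constants that do not match, and a small counterexample to the lexicographic conjecture. Nothing from it is used here, and I claim no priority for those two statements. The contribution of this paper is the sharp constant, the error term and Theorem 2.

### Outline

We measure how far a set $S$ is from belonging to $\mathcal F$ by a defect $\delta(S)$, and we order $V$ by decreasing defect. A counting inequality attaches a bounded set of points to each point and each pair. Certain *heavy* triples behave as if they were members of $\mathcal F$, and there are few of them. Every $k$-subset of $V$ in $\mathcal F$ either begins with a heavy triple or can be recovered from $k-3$ of its points in a bounded number of ways.

The only external result needed for Theorems 1 and 2 is Poonen's theorem, which is used for the lower bound.

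## 2. Defects

Throughout Sections 2–4, fix $k\ge4$, a union-closed family $\mathcal F$, and a set $V$ of $n$ rare elements. We may assume that $\emptyset\in\mathcal F$. We write $Y+x$ for $Y\cup\{x\}$ and $Y-x$ for $Y\setminus\{x\}$, and we omit braces around small sets. Put
$$K=3k2^k,\qquad \varepsilon=(2kK)^{-k},\qquad L=12+90/\varepsilon .$$

For any set $Y$, let $Y^\circ$ be the largest member of $\mathcal F$ contained in $Y$, and let $R(Y)=Y\setminus Y^\circ$. Thus $Y\in\mathcal F$ exactly when $R(Y)=\emptyset$. Also $R(Y)\subseteq Y\setminus X$ whenever $X\in\mathcal F$ and $X\subseteq Y$. Define
$$r(x,Y)=\begin{cases}1/|R(Y)|&\text{if }x\in R(Y),\\0&\text{otherwise.}\end{cases}$$

The *defect* of a set $S$ is
$$\delta(S)=|\{X\in\mathcal F: X\cup S\notin\mathcal F\}|.$$
It vanishes when $S\in\mathcal F$.

For a singleton or pair $P\subseteq V$ and a point $x\in V\setminus P$, put
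$$p(x,P)=\frac1{2^{|P|}-1}\sum_{\substack{Z\in\mathcal F\\ P\subseteq Z}}\ \sum_{\emptyset\ne P'\subseteq P} r(x,Z\setminus P').$$
For a singleton this reads
$$p(x,j)=\sum_{Y:\ Y+j\in\mathcal F}r(x,Y).\tag{1}$$

Rarity enters only through the next lemma. It refines the classical argument that a singleton or a pair is FC (see [7]). Counting non-members adjacent to a union-closed family is also a theme of Karpas [1].

**Lemma 3.** For every singleton or pair $P\subseteq V$,
$$\sum_{x\in V\setminus P}p(x,P)<\delta(P).$$
In particular, $\delta(P)>0$.

*Proof.* Fewer members of $\mathcal F$ contain $P$ than are disjoint from $P$. For a singleton this is the definition of rarity. For a pair it follows by adding the two rarity inequalities.

The map $Z\mapsto Z\setminus P$ matches the members $Z\supseteq P$ with $Z\setminus P\in\mathcal F$ to the members $X$ disjoint from $P$ with $X\cup P\in\mathcal F$. Removing the matched members gives
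$$|\{Z\in\mathcal F:P\subseteq Z,\ Z\setminus P\notin\mathcal F\}|<\delta(P).$$

Each $Z$ contributes at most $1$ to $\sum_xp(x,P)$. If $Z\setminus P\in\mathcal F$, it contributes nothing, because then $R(Z\setminus P')\subseteq P$ for all $P'\subseteq P$. ∎

**Lemma 4.** Let $P\subseteq S\subseteq V$, where $|P|\in\{1,2\}$ and $|S|\le k$. Let $x\in S\setminus P$.

(a) At most $Kp(x,P)$ members $X\in\mathcal F$ satisfy both $x\in R(X\cup(S\setminus P))$ and $X\cup S\in\mathcal F$.

(b) If $|P|=1$, the same holds with $X\cup S\in\mathcal F$ weakened to $x\notin R(X\cup S)$.

*Proof.* In either case put $Z=(X\cup S)^\circ$, so that $X+x\subseteq Z\subseteq X\cup S$. Let $P'=P\setminus X$ and $Y=Z\setminus P'$. Then
$$X+x\subseteq Y\subseteq X\cup(S\setminus P).$$
Hence $x\in R(Y)\subseteq S$, and $r(x,Y)\ge1/k$.

In particular $Y\ne Z$, so $P'$ meets $Z$. Thus $P'\neq\emptyset$, and $P\subseteq Z$ in both cases. So $Z$ contributes at least $1/(3k)$ to $p(x,P)$. Since $X\setminus S=Z\setminus S$, each $Z$ arises from at most $2^k$ sets $X$. ∎

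Call a $k$-subset of $V$ that belongs to $\mathcal F$ an *edge*.

**Lemma 5.** Let $e$ be an edge.

(a) For every $S\subseteq e$,
$$\delta(S)\le K\sum_{x\in S}\sum_{j\in e\setminus S}p(x,j)\le K\sum_{j\in e\setminus S}\delta(j).$$

(b) For every pair $P\subseteq e$ and every $x\in e\setminus P$,
$$\delta(x)\le K\Big(p(x,P)+\sum_{j\in e\setminus(P+x)}p(x,j)\Big).$$

(c) If $\pi$ is a partition of $e$ into singletons and pairs, and $B\in\pi$, then
$$\delta(B)\le K\sum_{P\in\pi\setminus\{B\}}\ \sum_{x\in e\setminus P}p(x,P).$$

*Proof.* We use the fact that $X\cup e\in\mathcal F$ for all $X\in\mathcal F$. In each part, the order of additions is fixed independently of $X$.

(a) If $X\cup S\notin\mathcal F$, choose $x\in R(X\cup S)\subseteq S$. Add the points of $e\setminus S$ one at a time. At the addition of some point $j$, the point $x$ leaves $R(\cdot)$. By Lemma 4(b), at most $Kp(x,j)$ sets $X$ give the same $(x,j)$. The second inequality follows from Lemma 3.

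(b) If $X+x\notin\mathcal F$, then $x\in R(X+x)$. Add the points of $e\setminus(P+x)$ one at a time, and then add $P$. At some step $x$ leaves $R(\cdot)$. Use Lemma 4(a) for the last step and Lemma 4(b) for the others.

(c) If $X\cup B\notin\mathcal F$, add the other parts one at a time. At the addition of some part $P$, the set becomes a member of $\mathcal F$. Choose $x$ in $R(\cdot)$ just before that step and use Lemma 4(a). ∎

For a singleton or pair $P\subseteq V$, and for a triple $T\subseteq V$, define
$$W(P)=\{x\in V\setminus P: p(x,P)\ge\varepsilon\delta(P)\},$$
$$W(T)=\Big\{x\in V\setminus T:\sum_{j\in T}p(x,j)\ge\varepsilon\delta(T)\Big\}.$$
Call $T$ *heavy* if $\delta(T)=0$ or $|W(T)|\ge L$, and *light* otherwise. By Lemma 3 and this definition,
$$|W(P)|<L\quad\text{whenever $P$ is a singleton, a pair or a light triple.}\tag{2}$$

## 3. There are few heavy triples

**Proposition 6.** Every point lies in at most two heavy triples. Every $m$-subset of $V$ contains at most $m/2$ heavy triples.

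Let $\mathcal G$ be a nonempty family of heavy triples, and let $U=\bigcup\mathcal G$. For $i\in U$, let $N(i)$ be the set of other points sharing a triple of $\mathcal G$ with $i$. Put
$$D_i=\{X\in\mathcal F: X+i\notin\mathcal F,\text{ and }X\cup T\in\mathcal F\text{ whenever }i\in T\in\mathcal G\},$$
and let $m_i=|D_i|$. Then
$$m_i\ge\delta(i)-\sum_{T\in\mathcal G:\ i\in T}\delta(T).\tag{3}$$
Note that $i\notin X$ and $R(X+i)=\{i\}$ for every $X\in D_i$.

### Two local inequalities

**Lemma 7.**

(a) If $\{i,j,l\}\in\mathcal G$, then $p(i,j)+2p(i,l)\ge m_i$.

(b) If $\{i,b,c\}$ and $\{i,b,d\}$ are distinct members of $\mathcal G$, then $2p(i,b)+p(i,c)+p(i,d)\ge\frac32m_i$.

*Proof.* We use formula (1).

(a) Let $X\in D_i$. If $X\cup\{i,j\}\in\mathcal F$, then $X+i$ contributes $1$ to $p(i,j)$. So there are at most $p(i,j)$ such sets $X$.

Otherwise, $Y=X\cup\{i,j\}$ satisfies $Y+l\in\mathcal F$ and $i\in R(Y)\subseteq\{i,j\}$. A given $Y$ can arise only from $X=Y-i$ or $X=Y-i-j$. If it arises from both, then $R(Y)=\{i\}$. So it arises from at most $2r(i,Y)$ sets $X$, and there are at most $2p(i,l)$ sets $X$ of this second kind.

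(b) Give each set $Y$ the capacity
$$\kappa(Y)=r(i,Y)\big(2\cdot\mathbf 1[Y+b\in\mathcal F]+\mathbf 1[Y+c\in\mathcal F]+\mathbf 1[Y+d\in\mathcal F]\big).$$
The total capacity is the left side of (b). We let each $X\in D_i$ place a total charge of $3/2$, and check that no capacity is exceeded.

Call $X$ *rich* if $\kappa(X+i)\ge2$. Every $X\in D_i$ that meets $\{b,c,d\}$ is rich. The charges are as follows.

- A rich $X$ charges $3/2$ to $X+i$.
- A non-rich $X$ makes a charge of $1/2$ for each $u\in\{b,c,d\}$. It goes to $X+i$ if $X+i+u\in\mathcal F$, and to $X+i+u$ otherwise.

A set $Y$ is charged by at most one rich set, namely $Y-i$. It is charged by at most one non-rich set, namely $Y\setminus\{i,b,c,d\}$. If only a rich set charges it, its capacity suffices. So suppose that a non-rich $X$ charges $Y$.

If $Y=X+i$, no rich set charges $Y$. It receives $1/2$ for each $u$ with $Y+u\in\mathcal F$, and the total is at most $\kappa(Y)$.

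If $Y=X+i+u\notin\mathcal F$, then $i\in R(Y)\subseteq\{i,u\}$, and the bracket in the definition of $\kappa(Y)$ is at least $2$. When $Y-i\in\mathcal F$, we have $\kappa(Y)\ge2$ and the charge is at most $\frac32+\frac12$. When $Y-i\notin\mathcal F$, we have $\kappa(Y)\ge1$ and the charge is $\frac12$. ∎

### Weights

The next lemma plays the role of Poonen's weight criterion for heavy triples, which need not belong to $\mathcal F$.

**Lemma 8.** Suppose that every point lies in at most three members of $\mathcal G$. Then there are no weights $w_i\in[1,10]$, $i\in U$, such that
$$\sum_{j\in N(i)}w_j\,p(i,j)\ge w_im_i\qquad\text{for all }i\in U.\tag{4}$$

*Proof.* Let $\Delta=\sum_{T\in\mathcal G}\delta(T)$. For $j\in U$, let
$$q_j=\sum_{x\in V\setminus(N(j)+j)}p(x,j).$$
For each $T\in\mathcal G$, at most $12$ points outside $T$ lie in $\bigcup_{j\in T}N(j)$. Since $T$ is heavy,
$$\sum_{j\in T}q_j\ge(L-12)\varepsilon\delta(T)=90\,\delta(T).$$
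(This is trivial if $\delta(T)=0$.) Summing over $T$ gives $\sum_{j\in U}q_j\ge30\Delta$.

Suppose that (4) holds. Sum it over $i$, and apply (3) and Lemma 3:
$$\sum_iw_i\delta(i)-30\Delta\le\sum_jw_j\sum_{i\in N(j)}p(i,j)<\sum_jw_j\big(\delta(j)-q_j\big)\le\sum_jw_j\delta(j)-30\Delta .$$
This is a contradiction. ∎

### Proof of Proposition 6

For a fixed $i$, write $[jl]$ for the inequality of Lemma 7(a), in which $l$ has coefficient $2$. Write $\langle b;cd\rangle$ for the inequality of Lemma 7(b).

**Degrees.** Suppose that $\mathcal G$ consists of three heavy triples through the point $1$. Deleting $1$ leaves a graph with three edges, so there are five cases up to isomorphism. In each case the table gives weights and sums of inequalities that imply (4). Points not listed are symmetric to listed ones.

| $\mathcal G$ | $(w_1,w_2,\dots)$ | $i$ | Sum implying (4) |
|---|---|---|---|
| $123,145,167$ | $(6,3,3,3,3,3,3)$ | 1 | $[23]+[32]+[45]+[54]+[67]+[76]$ |
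| | | 2 | $3[31]$ |
| $123,124,134$ | $(2,2,2,2)$ | 1 | $[23]+[24]$ |
| | | 2 | $[13]+[14]$ |
| $123,124,125$ | $(3,3,2,2,2)$ | 1 | $[23]+[24]+[25]$ |
| | | 3 | $[12]+[21]$ |
| $123,124,135$ | $(5,4,4,3,3)$ | 1 | $\langle2;34\rangle+\langle3;25\rangle+[24]+[35]$ |
| | | 2 | $2[13]+[14]+[41]$ |
| | | 4 | $[12]+2[21]$ |
| $123,124,156$ | $(10,8,6,6,5,5)$ | 1 | $2\langle2;34\rangle+2[23]+2[24]+[56]+2[65]$ |
| | | 2 | $4\langle1;34\rangle+[13]+[14]$ |
| | | 3 | $2[12]+4[21]$ |
| | | 5 | $5[61]$ |

Each case contradicts Lemma 8. So every point lies in at most two heavy triples.

**Density.** Suppose that some family $\mathcal G$ of heavy triples has $2|\mathcal G|>|\bigcup\mathcal G|$, and take a minimal one. All degrees in $\mathcal G$ are $1$ or $2$.

Call two points *twins* if they lie in the same two triples. A point has at most one twin, so each triple contains either zero or two points that have twins. Minimality gives two facts.

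- Each triple has at most one point of degree $1$. Otherwise we could delete it and lose at least two points.
- If $abc$ and $abd$ are distinct members of $\mathcal G$, then $c$ or $d$ has degree $2$. Otherwise we could delete both and lose four points.

Give weight $2$ to points of degree $1$, weight $3$ to points with a twin, and weight $4$ to all other points. The ratio of any two weights is at most $2$. So for $\{i,j,l\}\in\mathcal G$ we may add $(2w_l-w_j)/3$ times $[jl]$ to $(2w_j-w_l)/3$ times $[lj]$. This gives
$$w_jp(i,j)+w_lp(i,l)\ge\tfrac13(w_j+w_l)\,m_i.\tag{5}$$

We now verify (4).

- If $w_i=2$, the other two points of its triple have weight at least $3$. Apply (5).
- If $w_i=4$, its two triples meet only in $i$. In each of them, the other two points are twins or include a point of weight $4$. Their weights therefore sum to at least $6$. Add the two instances of (5).
- If $w_i=3$, its triples are $ibc$ and $ibd$, with $w_b=3$. Neither $c$ nor $d$ has a twin, so we may assume that $w_c=4$ and $w_d\ge2$. Use $2[bc]+[bd]$.

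This contradicts Lemma 8. ∎

**Remark.** A triple in $V$ that belongs to $\mathcal F$ has defect $0$, so it is heavy. Proposition 6 therefore contains Pulaj's bound $FC(3,n)\le\lfloor n/2\rfloor+1$.

## 4. The structure theorem and the upper bound

Say that $Q\subseteq V$ *generates* $S$ if $S$ can be obtained from $Q$ by adding points one at a time, where each new point lies in $W(P)$ for some singleton, pair or light triple $P$ in the current set. Call an edge *exceptional* if it is generated by a set of at most $k-3$ points.

By (2), there are at most $2^kL$ choices at each step of generating an edge. Hence
$$\text{there are }O_k(n^{k-3})\text{ exceptional edges.}\tag{6}$$

Call a nonempty set *tight* if each of its points generates it. Singletons are tight.

For a partition $\pi$ of an edge into singletons and pairs, form a digraph on $\pi$ with an arc $B\to P$ whenever $B$ meets $W(P)$. It has no loops. If the parts on a directed cycle are tight, then their union is tight. Indeed, any point generates its own part, then a point of the preceding part, then that whole part, and so on around the cycle.

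**Lemma 9.** If $\pi$ contains at most one pair, its digraph has a directed cycle.

*Proof.* Let $\gamma=1/(2kK)$, so that $\varepsilon=\gamma^k$. For each $B\in\pi$, Lemma 5(a) or 5(b) bounds $\delta(B)$ by $K$ times a sum of at most $2k$ terms $p(x,P)$, with $x\in B$ and $P\in\pi\setminus\{B\}$. One of these terms is at least $\gamma\delta(B)$.

Choose $B_0\in\pi$ with the largest defect, say $\tau$. Applying the previous observation repeatedly, together with Lemma 3, we find parts $B_1,\dots,B_k$ and points $x_i\in B_i$ such that
$$\delta(B_{i+1})>p(x_i,B_{i+1})\ge\gamma\delta(B_i)\ge\gamma^{i+1}\tau\qquad(0\le i<k).$$
In particular, $p(x_i,B_{i+1})\ge\varepsilon\tau\ge\varepsilon\delta(B_{i+1})$. So $B_0\to B_1\to\dots\to B_k$ is a walk. There are at most $k$ parts, so it contains a cycle. ∎

**Lemma 10.** Let $T$ be a triple in an edge $e$, and let $x$ have the largest defect among the points of $e\setminus T$. Then $x\in W(T)$, or $x\in W(y)$ for some $y\in e\setminus(T+x)$.

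*Proof.* Suppose that the second alternative fails. Then $p(x,y)<\varepsilon\delta(y)\le\varepsilon\delta(x)$ for all $y\in e\setminus(T+x)$. Lemma 5(a) gives
$$\delta(x)\le K\sum_{j\in T}p(x,j)+kK\varepsilon\,\delta(x)\qquad\text{and}\qquad\delta(T)\le kK\delta(x).$$
Since $kK\varepsilon\le\frac12$,
$$\sum_{j\in T}p(x,j)\ge\frac{\delta(x)}{2K}\ge\frac{\delta(T)}{2kK^2}\ge\varepsilon\delta(T).$$
Thus $x\in W(T)$. ∎

**Proposition 11.** Every non-exceptional edge $e$ contains a heavy triple $T$ such that $\delta(t)>\delta(y)$ for all $t\in T$ and $y\in e\setminus T$.

*Proof.* **Step 1: $e$ contains a tight triple.** Start with the partition into singletons and merge the parts on a cycle given by Lemma 9. If $k-1$ parts remain, there is exactly one pair, so we can apply Lemma 9 and merge again. We obtain a partition $\pi$ into at most $k-2$ tight parts.

One point from each part generates $e$. Since $e$ is not exceptional, there are exactly $k-2$ parts. So, apart from singletons, $\pi$ consists of two pairs or of one triple.

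Suppose that there are two pairs. Apply Lemma 5(c) to a part $B$ of largest defect. The sum has at most $k^2$ terms, so some $P\in\pi$ and $x\in e\setminus P$ satisfy
$$p(x,P)\ge\frac{\delta(B)}{k^2K}\ge\varepsilon\delta(P).$$
Thus $x\in W(P)$. Take one point from each part other than the part containing $x$. These $k-3$ points generate $e$, a contradiction. So $\pi$ contains a tight triple $T$.

**Step 2: $T$ is heavy.** Let $x$ have the largest defect in $e\setminus T$. The set $e-x$ is generated by $k-3$ points. Since $e$ is not exceptional,
$$x\notin W(P)\quad\text{for every singleton, pair or light triple }P\subseteq e-x.\tag{7}$$
Lemma 10 now gives $x\in W(T)$. By (7), $T$ is heavy.

**Step 3: the order of the defects.** Suppose that $\delta(t)\le\delta(x)$ for some $t\in T$, and let $P=T-t$. Every point of $e\setminus P$ then has defect at most $\delta(x)$. So $\delta(P)\le kK\delta(x)$ by Lemma 5(a). By Lemma 5(b) and (7),
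$$\delta(x)\le K\varepsilon\Big(\delta(P)+\sum_{j\in e\setminus(P+x)}\delta(j)\Big)\le K\varepsilon(kK+k)\,\delta(x)<\delta(x).$$
This is a contradiction. ∎

**Proof of Theorem 2.** Order $V$ by non-increasing defect, breaking ties arbitrarily. Let $\mathcal T$ be the family of heavy triples. Part 1 is Proposition 6. Part 2 follows from (6) and Proposition 11. ∎

**Proof of the upper bound in Theorem 1.** Count the edges whose first three elements form a member of $\mathcal T$, according to the position $i$ of the fourth element. There are at most $(i-1)/2$ choices for the triple and $\binom{n-i}{k-4}$ choices for the later elements. So the number of edges is at most
$$\sum_{i=1}^n\frac{i-1}2\binom{n-i}{k-4}+O_k(n^{k-3})=\frac12\binom n{k-2}+O_k(n^{k-3}).$$
The identity counts the $(k-2)$-subsets of $[n]$ by their second element.

If a family $\mathcal H$ of $k$-subsets of $[n]$ is not FC, then all points of $\bigcup\mathcal H$ are rare in some union-closed $\mathcal F\supseteq\mathcal H$. Apply the bound with $V=\bigcup\mathcal H$, which has at most $n$ points. ∎

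## 5. The lower bound

We use one direction of Poonen's theorem.

**Theorem (Poonen [4]).** Let $\mathcal B$ be a union-closed FC family with $\emptyset\in\mathcal B$ and $\bigcup\mathcal B=[n]$. Then there are $\lambda_1,\dots,\lambda_n\ge0$ with sum $1$ such that
$$\sum_j\lambda_j\,|\{C\in\mathcal C:j\in C\}|\ge|\mathcal C|/2$$
for every union-closed $\mathcal C\subseteq2^{[n]}$ that is also closed under taking unions with members of $\mathcal B$.

The block construction and the test families below are Morris's [3]. He used about $n/5$ blocks for $k=4$, and a sufficiently small multiple of $n$ for general $k$. We show that the blocks can cover all but a bounded number of points.

Let $n\ge14$, and write $n=4h+z$ with $10\le z\le13$. Partition $[n]$ into a set $A_0$ of size $z$ and blocks $Q_s=\{a_s,b_s,c_s,d_s\}$ for $0\le s<h$. Put $A_{s+1}=A_s\cup Q_s$ and $\mathcal T_s=\{a_sb_sc_s,\ a_sb_sd_s\}$. Define
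$$\mathcal H_k=\{T\cup S:\ 0\le s<h,\ T\in\mathcal T_s,\ S\subseteq A_s,\ |S|=k-3\}.$$

**Proposition 12.** The family $\mathcal H_4$ is not FC.

*Proof.* Note that $\bigcup\mathcal H_4=[n]$. For $x\in[n]$, let $\mathcal I_x$ consist of the sets $I\subseteq[n]-x$ such that $I+x$ contains no member of $\mathcal H_4$ through $x$. The family
$$\mathcal C_x=2^{[n]}\setminus\{I+x:I\in\mathcal I_x\}$$
is union-closed and contains $\langle\mathcal H_4\rangle$.

Let $I$ be uniformly distributed on $\mathcal I_x$. Put $M_{xj}=1-2\Pr(j\in I)$ for $j\ne x$, and $M_{xx}=0$. Every point lies in exactly half of the sets of $2^{[n]}$, so Poonen's inequality for $\mathcal C_x$ is
$$\lambda_x\le\sum_jM_{xj}\lambda_j.$$
It therefore suffices to find positive numbers $y_x$ with
$$\sum_xy_xM_{xj}<y_j\qquad\text{for all }j.\tag{8}$$
Indeed, if $\mathcal H_4$ were FC, we would obtain
$$\sum_xy_x\lambda_x\le\sum_{x,j}y_xM_{xj}\lambda_j<\sum_jy_j\lambda_j.$$

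**The entries of $M$.** The following cases cover all entries, up to the symmetries $a_s\leftrightarrow b_s$ and $c_s\leftrightarrow d_s$. Write $N_s=2^{|A_s|}=2^{z+4s}$.

- If $x,j\in A_0$, then $M_{xj}=0$.

- Let $x\in A_s$. Then $I\cap Q_s$ is uniform on the $13$ subsets of $Q_s$ that contain no member of $\mathcal T_s$. Five of them contain $a_s$ and six contain $c_s$. So
$$M_{xa_s}=\tfrac3{13},\qquad M_{xc_s}=\tfrac1{13}.$$

- Let $x=a_s$. Five subsets of $Q_s-x$ allow any choice of $I\cap A_s$, and the other three force $I\cap A_s=\emptyset$. So, for $j\in A_s$,
$$M_{a_sb_s}=\frac{3N_s-3}{5N_s+3}\le\frac35,\qquad M_{a_sc_s}=\frac{N_s-1}{5N_s+3}\le\frac15,\qquad M_{a_sj}=\frac3{5N_s+3}\le\frac3{5N_s}.$$

- Let $x=c_s$. Six subsets of $Q_s-x$ allow any choice of $I\cap A_s$, and the other two force $I\cap A_s=\emptyset$. So, for $j\in A_s$,
$$M_{c_sa_s}=\frac{N_s-1}{3N_s+1}\le\frac13,\qquad M_{c_sd_s}=0,\qquad M_{c_sj}=\frac1{3N_s+1}\le\frac1{3N_s}.$$

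**The vector $y$.** Put $y_x=1/z$ for $x\in A_0$, and
$$y_{a_s}=y_{b_s}=\tfrac72\cdot11^s,\qquad y_{c_s}=y_{d_s}=\tfrac32\cdot11^s.$$
Then $\sum_{x\in A_s}y_x=11^s$.

For any $j$, the blocks $Q_t$ with $j\in A_t$ contribute to the left side of (8) at most
$$\sum_{t\ge0}\Big(7\cdot\frac35+3\cdot\frac13\Big)\frac{11^t}{2^{z+4t}}=\frac{416}{25}\,2^{-z}<\frac1{50}.$$
This proves (8) for $j\in A_0$, since there $y_j\ge1/13$.

For $j\in\{a_s,b_s\}$, the left side of (8) is at most
$$\Big(\frac3{13}+\frac72\cdot\frac35+3\cdot\frac13\Big)11^s+\frac1{50}<\frac72\cdot11^s.$$
For $j\in\{c_s,d_s\}$, it is at most
$$\Big(\frac1{13}+7\cdot\frac15\Big)11^s+\frac1{50}<\frac32\cdot11^s,$$
because $\frac32-\frac1{13}-\frac75=\frac3{130}>\frac1{50}$. This proves (8). ∎

**Proof of the lower bound in Theorem 1.** By Proposition 12, there is a union-closed $\mathcal F\supseteq\mathcal H_4$ in which every point of $[n]$ is rare. For $k\ge4$, every member $T\cup S$ of $\mathcal H_k$ is the union of the members $T+x$, $x\in S$, of $\mathcal H_4$. So $\mathcal H_k\subseteq\mathcal F$, and $\mathcal H_k$ is not FC. Nor is any of its subfamilies. Therefore
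$$FC(k,n)>|\mathcal H_k|=2\sum_{s=0}^{h-1}\binom{z+4s}{k-3}\ge\frac12\sum_{i=z-3}^{n-4}\binom i{k-3}=\frac12\binom{n-3}{k-2}-\frac12\binom{z-3}{k-2}.$$
Since $z\le13$, the right side is $\frac12\binom n{k-2}-O_k(n^{k-3})$. This completes the proof of Theorem 1. ∎

## 6. Lexicographic segments

Pulaj and Wood [6, Conjecture 1] conjectured the following. If the first $m$ of the $k$-subsets of $[n]$ in lexicographic order cover $[n]$ and form an FC family, then $FC(k,n)\le m$.

**Corollary 13.** For every $k\ge4$, this fails for all sufficiently large $n$.

*Proof.* Let $\mathcal H$ consist of the $k$-subsets of $[n]$ that contain $123$, $124$ or $125$. It is a lexicographic initial segment, it covers $[n]$, and it has $O_k(n^{k-3})$ members. By Theorem 1, it is enough to show that $\mathcal H$ is FC for large $n$.

Suppose that all points of $V=[n]$ are rare in a union-closed $\mathcal F\supseteq\mathcal H$. By Lemma 10 and (2), a light triple $T$ lies in at most $kLn^{k-4}$ edges: first choose $e\setminus(T+x)$, and then choose $x$.

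Each of $123$, $124$ and $125$ lies in $\binom{n-3}{k-3}$ edges. So for large $n$ all three are heavy. They share a point, which contradicts Proposition 6. ∎
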